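\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\XX}{\mathbf X}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cx}{\le_{\rm cx}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{axiom}[2]{\par\medskip\noindent\textbf{Axiom #1 (#2).}\ }{\par\medskip}
\newenvironment{propty}[2]{\par\medskip\noindent\textbf{Property #1 (#2).}\ }{\par\medskip}

\begin{document}

\title{Anonymized Sharing of Independent Risks}
\author{Claude}
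\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional mean risk sharing (CMRS) has an axiomatic foundation for pools with arbitrary dependence, but insurance pools are usually designed for independent risks. We show that the known axioms do not identify CMRS on this domain, and we give a foundation based on incentives. For independent infinitely divisible risks, such as compound Poisson, gamma and lognormal losses, CMRS is the only anonymized rule that treats equal risks equally and under which no risk-averse agent gains by keeping an independent part of her risk out of the pool. For arbitrary independent risks, we bound the distance of every such rule from CMRS in terms of the sizes of the risk classes. We also prove that independence does not restore Pareto optimality. No comonotonic rule is law invariant, fair and operationally anonymous, and no comonotonic rule protects all incumbents from the entry of a newcomer.
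\end{abstract}

\section{Introduction}

In peer-to-peer (P2P) insurance, mutual aid and tontines, a group of agents agrees in advance on a rule for dividing its total loss. The classical theory of \citet{B62} derives the division from the utility functions of the agents. A digital platform does not know these functions, and often it does not know which accounts belong to the same person. Its rule must be built from the loss distributions alone. The leading candidate is \emph{conditional mean risk sharing (CMRS)}, which charges an agent with loss $X_i$ the amount $\E[X_i|S]$, where $S$ is the total loss; see \citet{DD12} and \citet{DDR22}.

\citet{JKLW} showed that CMRS is the only rule satisfying four axioms of fairness and anonymity. They also showed that these axioms conflict with comonotonicity, and hence with Pareto optimality. Further axiomatic results were obtained by \citet{DRCD23}, \citet{DKV24} and \citet{GPW24}. This literature considers rules defined on risk vectors with arbitrary dependence, and the two results of \citet{JKLW} rely on that domain. The characterization uses the pools $(X,S-X)$ for arbitrary $X$, and the conflict comes from the pool $(-S,2S)$. In contrast, the standard models of P2P insurance and tontines have independent risks (e.g., \citealp{D19}; \citealp{DR23}), and a platform built for such risks never meets these pools. Must such a platform use CMRS? Could it use a Pareto-optimal rule instead?

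We first show that the four axioms do not determine CMRS for independent risks, even if every risk-averse agent is required to prefer joining the pool to staying out (Proposition \ref{prop:fail}). What is missing is an incentive condition. An anonymous agent who bears several independent risks can register some of them and keep the rest. We call a rule \emph{withholding-proof} if no risk-averse agent gains by doing so. Our main result, Theorem \ref{th:main}, states that for independent infinitely divisible risks, CMRS is the only withholding-proof rule that satisfies the two anonymity axioms and treats equal risks equally. Neither fairness nor continuity is assumed. If payments may depend on more than the total loss, then every risk-averse agent still prefers CMRS to any other such rule (Theorem \ref{th:best}). To our knowledge, this is the first characterization of CMRS on a domain of independent risks.

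Infinite divisibility cannot simply be dropped (Proposition \ref{prop:sharp}), but large risk classes can take its place (Theorem \ref{th:large}). For instance, suppose that losses are non-negative integers and each loss distribution occurs at least $m$ times. Then the axioms force CMRS exactly whenever the total loss is below $m$. For bounded losses, the expected discrepancy over the remaining states is exponentially small in $m$.

The second question has a negative answer, for two separate reasons that do not involve withholding. No law-invariant comonotonic rule for independent non-negative risks satisfies the axioms of \citet{JKLW} (Theorem \ref{th:geo}). The proof uses factorizations of the geometric distribution and the inequality $\frac12+\frac13+\frac15>1$. Moreover, under every comonotonic rule, anonymous or not, there is a pool in which a risk-averse incumbent is hurt by an independent newcomer (Theorem \ref{th:entry}). This never happens under CMRS \citep{DR23}.

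Manipulation by withholding endowments was studied in exchange economies by \citet{P79}. Our proof of Theorem \ref{th:main} borrows from the theory of fuzzy cores (\citealp{A81}; \citealp{De01}) the idea of differentiating a constraint at the grand coalition. That theory assumes that agents can hold fractions of a risk, which is impossible in an independent pool. Our observation is that a withholding-proof rule creates the fractions itself. Theorem \ref{th:large} is in the spirit of the core convergence theorem of \citet{DS63}.

Sections \ref{sec:model} and \ref{sec:axioms} present the model and the axioms, Sections \ref{sec:char}--\ref{sec:pareto} contain the results, and Section \ref{sec:app} discusses applications. All proofs are in the appendices.

\section{Rules for Independent Risks: Motivation and Notation}\label{sec:model}

\subsection{Notation and Definitions}

We work on a probability space on which every random vector admits an independent uniform random variable, such as a product of uncountably many unit intervals. Let $\X$ be the set $L^1$ of integrable random variables or the set $L^1_+$ of non-negative ones. Positive values are losses, and relations between random variables hold almost surely. There are $n\ge3$ agents, indexed by $[n]=\{1,\dots,n\}$, and $\mathbf e_i$ is the $i$-th unit vector.

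Let $\I$ be the set of vectors $\XX=(X_1,\dots,X_n)\in\X^n$ with independent entries. Let $\D\subseteq\I$ consist of those vectors whose entries are \emph{infinitely divisible}, that is, distributed as a sum of $m$ i.i.d.\ random variables for every $m$. Compound Poisson, compound negative binomial, normal, gamma, inverse Gaussian, lognormal and Pareto distributions are all infinitely divisible; see \citet{SvH04}.

A \emph{risk sharing rule} on $\I$ or on $\D$ assigns to each $\XX$ in its domain a vector $\mathbf A^\XX=(A_1^\XX,\dots,A_n^\XX)\in\X^n$ such that
$$
\sum_{i=1}^nA_i^\XX=S^\XX:=\sum_{i=1}^nX_i,\qquad\text{and}\qquad A_i^\XX=0\ \text{ whenever }X_i=0.
$$
Agents with $X_i=0$ are regarded as absent, and the others are the \emph{participants}. We write $S$ for $S^\XX$ when the pool is clear. CMRS is the rule $\mathbf A^\XX=\E[\XX|S^\XX]$.

We write $X\cx Y$ if $\E[v(X)]\le\E[v(Y)]$ for all convex $v$. This means that $X$ and $Y$ have the same mean and every risk-averse agent weakly prefers the loss $X$. Convex order is preserved under mixtures and independent sums, and hence under compound sums \citep[Section 3.A]{SS07}.

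\subsection{An Illustrative Example}\label{sec:example}

Let $N_1$ and $N_2$ be independent Poisson random variables with mean $1$. They count small claims of size $1$ and large claims of size $2$, so that $S=N_1+2N_2$. Consider an agent who generates small claims at rate $\alpha$ and large claims at rate $\beta$.
\begin{enumerate}[(a)]
\item CMRS charges her $\alpha\,\E[N_1|S]+2\beta\,\E[N_2|S]$.
\item Alternatively, as in the airport rule of \citet{LO73}, the first unit of each claim can be shared in proportion to the total claim rates, and the second unit in proportion to the rates of large claims. After conditioning on $S$, this \emph{layered rule} charges her
\begin{equation}\label{eq:layer}
\frac{\alpha+\beta}2\,\E[N_1|S]+\frac{\alpha+3\beta}2\,\E[N_2|S].
\end{equation}
\end{enumerate}
Both charges are additive in $(\alpha,\beta)$, so merging or splitting accounts has no effect. Both improve on the initial risk of the agent in convex order, as shown in Appendix \ref{app:char}.

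The two rules give different incentives. Suppose that agent 1 has $(\alpha,\beta)=(1,1/2)$ and agent 2 has $(\alpha,\beta)=(0,1/2)$. If agent 1 keeps her small claims out of the pool, then the two agents have equal risks and share $2N_2$ equally. Her overall loss is $Y=N_1+N_2$. If she registers everything under the layered rule, then her loss $Y'$ has the same mean as $Y$, and it equals $0$ when $S=0$ and $3/4$ when $S=1$. Therefore,
$$
\E[(Y'-1)_+]-\E[(Y-1)_+]=\E[(1-Y')_+]-\E[(1-Y)_+]\ge\tfrac14\,\p(S=1)>0,
$$
and some risk-averse agents prefer to withhold. We will see that every anonymized rule that treats equal risks equally and departs from CMRS on $\D$ has this defect.

\section{Four Axioms for Independent Risks}\label{sec:axioms}

Each axiom is imposed whenever the risk vectors in its statement belong to the domain of the rule. The first two are the anonymity axioms of \citet{JKLW}.

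\begin{axiom}{RA}{Risk anonymity}
$\mathbf A^\XX$ is $\sigma(S^\XX)$-measurable.
\end{axiom}

\begin{axiom}{OA}{Operational anonymity}
For distinct $i,j,k\in[n]$ and $\mathbf Y=\XX+X_j\mathbf e_i-X_j\mathbf e_j$, we have $A_k^{\mathbf Y}=A_k^\XX$.
\end{axiom}

Under RA, only the total loss is needed to settle the payments. Under OA, a merger of two accounts has no effect on anyone else. Such a merger preserves independence and infinite divisibility.

\begin{axiom}{ET}{Equal treatment}
If $X_i$ and $X_j$ have the same distribution, then $A_i^\XX=A_j^\XX$.
\end{axiom}

In an independent pool, a platform that sees only the loss distributions and the total loss cannot tell two such agents apart.

\begin{axiom}{WP}{Withholding-proofness}
If $Z\in\X$ is independent of $(\XX,A_i^\XX)$, then
$$
A_i^{\XX+Z\mathbf e_i}\cx A_i^\XX+Z.
$$
\end{axiom}

Here agent $i$ bears the risk $X_i+Z$. The left-hand side is her loss if she registers all of it. The right-hand side is her loss if she registers $X_i$ and keeps $Z$. An anonymized platform cannot observe unregistered risks, so it can obtain full participation only by making it attractive.

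We also recall three further requirements from \citet{JKLW}: \emph{actuarial fairness} (AF), $\E[A_i^\XX]=\E[X_i]$; \emph{risk fairness} (RF), $A_i^\XX\le\operatorname{ess\,sup}X_i$; and \emph{universal improvement} (UI), $A_i^\XX\cx X_i$. The special case of WP in which the agent withholds everything is UI. Hence,
$$
\text{WP}\ \Longrightarrow\ \text{UI}\ \Longrightarrow\ \text{AF + RF}.
$$

\section{An Axiomatic Characterization}\label{sec:char}

On the full domain $\X^n$, Axioms RA and OA identify CMRS when combined with AF and RF, or with UI \citep[Theorems 1 and 3]{JKLW}. Neither statement carries over to independent risks.

\begin{proposition}\label{prop:fail}
There is a rule on $\I$ that satisfies RA, OA, ET and UI, and hence AF and RF, and that differs from CMRS on a pool of compound Poisson risks.
\end{proposition}

CMRS clearly satisfies RA and OA, and it satisfies ET by exchangeability. It also satisfies WP on $\I$. Indeed, if $Z$ is independent of $\XX$, then $\E[X_i|S,Z]=\E[X_i|S]$, and Jensen's inequality gives
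\begin{equation}\label{eq:cmrs}
\E[X_i+Z\,|\,S+Z]=\E\big[\E[X_i|S]+Z\,\big|\,S+Z\big]\cx\E[X_i|S]+Z.
\end{equation}
This is a variant of the comparison of nested pools in \citet{DR23}. Our main result is the converse.

\begin{theorem}\label{th:main}
A risk sharing rule on $\D$ satisfies Axioms RA, OA, ET and WP if and only if it is CMRS. In particular, every rule on $\I$ satisfying these axioms agrees with CMRS on $\D$.
\end{theorem}

The idea of the proof is to write $X_i$ as a sum of $m$ i.i.d.\ risks. Suppose that one agent holds one of these pieces, and a second agent holds all the rest of $S$. By OA and ET, the first pays $A_i^\XX/m$ and the second pays $S-A_i^\XX/m$. The second agent could instead withhold $S-X_i$. The pool would then consist of $m$ i.i.d.\ pieces, and the first agent would pay $X_i/m$. Thus, WP gives
\begin{equation}\label{eq:key}
S-\frac{A_i^\XX}m\ \cx\ S-\frac{X_i}m.
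\end{equation}
As $m\to\infty$, both sides tend to $S$. The first-order terms show that agent $i$ pays, in expectation, at least her own loss on each event $\{S>s\}$. Since this holds for every agent and the budget is balanced, equality holds throughout.

The argument does not use RA until its last step. It therefore also applies to rules that use further information, such as the number of claims.

\begin{theorem}\label{th:best}
If a rule on $\D$ satisfies Axioms OA, ET and WP, then $\E[\mathbf A^\XX|S]=\E[\XX|S]$ for all $\XX\in\D$. Consequently,
$$
\E[X_i|S]\cx A_i^\XX\qquad\text{for all }i\in[n],
$$
and the two sides have the same distribution only if they are equal.
\end{theorem}

Thus, all risk-averse agents agree that CMRS is the best rule satisfying these three axioms, whatever their individual preferences are. This guarantee has a cost. If $X_i=c_iN_i$, with Poisson counts $N_i$ and rationally independent amounts $c_i$, then $S$ determines $\XX$, and Theorem \ref{th:main} permits no risk exchange at all.

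Some divisibility is needed for an exact characterization.

\begin{proposition}\label{prop:sharp}
There is a rule on $\I$, different from CMRS, that satisfies RA, OA, ET and WP.
\end{proposition}

\section{Pools of Arbitrary Independent Risks}\label{sec:large}

The rule in Proposition \ref{prop:sharp} differs from CMRS only on pools with two non-constant risks. In practice, participants are grouped into risk classes with many members. The total loss of a class with $m$ members is a sum of $m$ i.i.d.\ risks, so \eqref{eq:key} applies to the class as a whole.

\begin{theorem}\label{th:large}
Let a rule on $\I$ satisfy Axioms RA, OA, ET and WP, and let $\XX\in\I$. Partition the participants into classes $C$, of sizes $m_C$, with identically distributed risks within each class. Let $b,d>0$.
\begin{enumerate}[\rm(i)]
\item If all risks take values in $\{0,d,2d,\dots\}$ and $m=\min_Cm_C$, then
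$$
\mathbf A^\XX=\E[\XX|S]\qquad\text{on the event }\{S<md\}.
$$
\item If, in addition, all risks are bounded by $b$, then
$$
\sum_{i=1}^n\E\big|A_i^\XX-\E[X_i|S]\big|\le\frac{4b^2}d\sum_Cm_C\exp\Big(-\frac{m_Cd^2}{2b^2}\Big).
$$
\item For arbitrary distributions, if the risks in class $C$ have variance $\sigma_C^2<\infty$, then
$$
\sum_{i=1}^n\int_\R\Big|\E\big[(A_i^\XX-\E[X_i|S])\id_{\{S>s\}}\big]\Big|\dd s\le\sum_C\sigma_C^2.
$$
\end{enumerate}
\end{theorem}

The bounds hold uniformly over all rules satisfying the axioms, and they control the discrepancy summed over all agents. To see the scale in (iii), replace $A_i^\XX$ by the constant $\E[X_i]$. The left-hand side then equals $\var(S)=\sum_Cm_C\sigma_C^2$. Measured in this way, the distance of the rule from CMRS is at most a fraction $1/\min_Cm_C$ of the random part of CMRS itself.

\section{Pareto Optimality and Comonotonicity}\label{sec:pareto}

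An allocation that is not comonotonic can be improved in convex order for all agents, and strictly for some; see \citet{LM94} and \citet{CDG12}. Pareto optimality for strictly risk-averse agents therefore requires the following property, which CMRS lacks.

\begin{propty}{CM}{Comonotonicity}
Each $A_i^\XX$ is a non-decreasing function of $S^\XX$.
\end{propty}

One may hope to obtain CM by giving up WP, since Proposition \ref{prop:fail} shows that this leaves room for other rules. We give two obstacles.

\subsection{Operational Anonymity}

We consider rules that are computed from the loss distributions.

\begin{propty}{LI}{Law invariance}
The distribution of $(\XX,\mathbf A^\XX)$ depends only on that of $\XX$.
\end{propty}

\begin{theorem}\label{th:geo}
For $\X=L^1_+$, no rule on $\I$ satisfies AF, RF, OA, LI and CM. For $\X=L^1$, no rule on $\I$ satisfies UI, OA, LI and CM.
\end{theorem}

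The proof uses a single geometric total loss. This loss is compound Poisson, with claims of every integer size. For each $d$, it also splits into two independent parts, namely its remainder modulo $d$ and a multiple of $d$. When losses are rare and $d\le5$, the second splitting forces the claims whose size is divisible by $d$ to pay almost a share $1/d$ of the fifth unit of the total loss. The shares for $d=2,3,5$ add up to more than one.

A platform that is content with reducing variances can avoid the conflict. With the convention $0/0=0$, define
\begin{equation}\label{eq:cov}
f_i(s)=\int_0^s\frac{\cov(X_i,\id_{\{S>t\}})}{\cov(S,\id_{\{S>t\}})}\dd t,\qquad A_i^\XX=\E[X_i]+f_i(S)-\E[f_i(S)].
\end{equation}

\begin{proposition}\label{prop:cov}
For $\X=L^1$, formula \eqref{eq:cov} defines a rule on $\I$ that satisfies AF, RA, OA, ET, LI and CM. If all risks have finite variance, then $\var(A_i^\XX)\le\var(X_i)$ for all $i$.
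\end{proposition}

\subsection{Entry of New Agents}

An open platform would like its members to welcome newcomers. The next property is a preference-free form of the population monotonicity of \citet{S90}.

\begin{propty}{EM}{Entry monotonicity}
If $\mathbf Y=\XX-X_k\mathbf e_k$, then $A_i^\XX\cx A_i^{\mathbf Y}$ for all $i\ne k$.
\end{propty}

CMRS satisfies EM on $\I$ \citep{DR23}. For agents with known monetary risk measures, \citet{BL26} give conditions under which efficient sharing is entry monotone. When preferences are unknown, no rule has both features.

\begin{theorem}\label{th:entry}
For $n\ge4$, no rule on $\I$ satisfies EM and CM. The conflict already arises among the subpools of four risks, each of which takes two values.
\end{theorem}

No anonymity, symmetry or law invariance is assumed in Theorem \ref{th:entry}.

\section{Applications}\label{sec:app}

\subsection{P2P Insurance in the Collective Risk Model}

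Suppose that agent $i$ has claims of size $c\in\{1,2,\dots\}$ at Poisson rate $\lambda_i(c)$, with finite expected total loss. By Theorem \ref{th:main}, a platform satisfying the four axioms has no freedom in its design, however few or heterogeneous its members are. When $S=s$, it must charge agent $i$ the amount
$$
\E[X_i|S=s]=\sum_{c\ge1}c\,\lambda_i(c)\,\frac{\p(S=s-c)}{\p(S=s)},
$$
which is the size-biased formula of \citet{D19}.

\subsection{Mutual Aid and Tontines}

In mutual aid schemes and tontines, each risk takes two values and is not infinitely divisible, so Theorem \ref{th:large} is the relevant result. Consider the main plan of Xiang Hu Bao, as described by \citet{JKLW}. It had two age groups, with indemnities of 300,000 and 100,000 CNY. If the risks are modelled as independent, and as identically distributed within each group, then $d=100{,}000$ and $b=3d$. With at least one million members in each group, part (i) forces CMRS whenever the total claim is below $10^{11}$ CNY. With only 500 members in each group, part (ii) already bounds the expected discrepancy from CMRS, summed over all members, by $0.01$ CNY. Neither figure depends on the incidence rates.

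\section{Conclusion}

For independent risks, fairness and anonymity alone do not select a risk sharing rule. Adding equal treatment and the incentive to register all of one's risks does. The resulting rule is CMRS, exactly for infinitely divisible risks and up to an explicit error for other risks. Its lack of Pareto optimality cannot be repaired by a law-invariant rule that keeps the other axioms of \citet{JKLW}, nor by any rule that keeps entry monotonicity.

We leave one question open. The proof of Theorem \ref{th:geo} uses risks outside $\D$, and we do not know whether UI, OA and CM are compatible on $\D$ alone. By Theorem \ref{th:main}, such a rule would have to violate ET or WP.

\appendix

\section{Proofs in Section \ref{sec:char}}\label{app:char}

Call a risk \emph{admissible} if it belongs to $\X$ and, when the domain is $\D$, is infinitely divisible. Independent sums of admissible risks are admissible. Call $X$ a \emph{component} of $S$ if $X$ and $S-X$ are admissible and independent. The first lemma adapts Propositions 1 and 4 of \citet{JKLW} to our domains.

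\begin{lemma}\label{lem:B}
Under OA, there is a mapping $B$, defined whenever $X$ is a component of $S$, such that $A_i^\XX=B(X_i,S^\XX)$ for all $\XX$ and $i$. If $X=Z_1+\dots+Z_m$ and $Z_1,\dots,Z_m,S-X$ are admissible and independent, then
$$
B(X,S)=\sum_{j=1}^mB(Z_j,S).
$$
If, in addition, ET holds and the $Z_j$ are identically distributed, then $B(Z_j,S)=B(X,S)/m$.
\end{lemma}

\begin{proof}
Fix $i$, and merge all other agents one at a time into a fixed agent different from $i$. All intermediate vectors lie in the domain, so OA gives $A_i^\XX=B_i(X_i,S^\XX)$ for some mapping $B_i$. Pools in which only agents $i$ and $k$ are present show that $B_i(X,S)=S-B_k(S-X,S)$ for $k\ne i$. Given $i$ and $j$, we can choose $k\notin\{i,j\}$, and thus $B_i=B_j=:B$. The pool $(Z_1,Z_2,S-Z_1-Z_2,0,\dots,0)$ now gives
$$
B(Z_1,S)+B(Z_2,S)=S-B(S-Z_1-Z_2,S)=B(Z_1+Z_2,S),
$$
and additivity follows by induction. For the last statement, apply ET to the pools $(Z_j,Z_l,S-Z_j-Z_l,0,\dots,0)$ with $j\ne l$.
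\end{proof}

For $s,y,u\in\R$, define
\begin{equation}\label{eq:r}
r_s(y,u)=(y-u-s)_+-(y-s)_++u\id_{\{y>s\}}=
\begin{cases}(u-(y-s))_+&\text{if }y>s,\\(-u-(s-y))_+&\text{if }y\le s.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:r2}
0\le r_s(y,u)\le|u|\id_{\{|y-s|\le|u|\}}\qquad\text{and}\qquad\int_\R r_s(y,u)\dd s=\frac{u^2}2.
\end{equation}

\begin{lemma}\label{lem:key}
Assume OA, ET and WP. Let $X$ be a component of $S$ that is distributed as a sum of $m$ i.i.d.\ admissible risks. Then $\E[B(X,S)]=\E[X]$, and for all $a,s\in\R$,
\begin{equation}\label{eq:bound}
\E\big[(X-B(X,S))\id_{\{S>s\}}\big]\le m\,\E\big[r_s(S,X/m-a)\big].
\end{equation}
\end{lemma}

\begin{proof}
Take a uniform random variable $U$ independent of $(X,S)$. Use $U$ to sample from the conditional distribution of the $m$ summands given that their sum equals $X$. This gives i.i.d.\ admissible risks $Z_1,\dots,Z_m$ with sum $X$. They are functions of $(X,U)$, and hence jointly independent of $R=S-X$.

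Consider the pool $\mathbf Y=(X-Z_1,Z_1,0,\dots,0)$. Lemma \ref{lem:B}, applied with the totals $X$ and $S$, and the identity $B(X,X)=X$ give
$$
A_1^{\mathbf Y}=X-\frac Xm\qquad\text{and}\qquad A_1^{\mathbf Y+R\mathbf e_1}=S-\frac{B(X,S)}m.
$$
Since $R$ is independent of $(\mathbf Y,A_1^{\mathbf Y})$, WP yields $S-B(X,S)/m\cx S-X/m$. In particular, $\E[B(X,S)]=\E[X]$.

Let $W=X/m-a$ and $W'=B(X,S)/m-a$. The same comparison gives $\E[(S-W'-s)_+]\le\E[(S-W-s)_+]$. By \eqref{eq:r}, this is equivalent to
$$
\E\big[(W-W')\id_{\{S>s\}}\big]\le\E[r_s(S,W)]-\E[r_s(S,W')].
$$
As $r_s\ge0$, multiplying by $m$ proves \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:best}]
Fix $\XX\in\D$, and let
\begin{equation}\label{eq:D}
D_i(s)=\E\big[(X_i-A_i^\XX)\id_{\{S>s\}}\big].
\end{equation}
For each $m$, the risk $X_i$ is distributed as a sum of $m$ i.i.d.\ infinitely divisible random variables. These are integrable because their sum is, and they are non-negative if their sum is. Hence they are admissible. Lemma \ref{lem:key} with $a=0$ and \eqref{eq:r2} give
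$$
D_i(s)\le\E\big[|X_i|\id_{\{|S-s|\le|X_i|/m\}}\big]\qquad\text{for all }m.
$$
If $\p(S=s)=0$, then the right-hand side tends to $0$ by dominated convergence, so $D_i(s)\le0$ for every $i$. Since $\sum_iD_i(s)=0$, we get $D_i(s)=0$ for all $s$ outside a countable set. By right-continuity, $D_i(s)=0$ for all $s$. The finite signed measure $E\mapsto\E[(X_i-A_i^\XX)\id_{\{S\in E\}}]$ thus vanishes on all half-lines $(s,\infty)$, and so it is zero. This means that $\E[A_i^\XX|S]=\E[X_i|S]$.

The comparison in convex order is Jensen's inequality. If the two sides have the same distribution, then Jensen's inequality is an equality for the strictly convex function $x\mapsto\sqrt{1+x^2}$. This forces $A_i^\XX=\E[A_i^\XX|S]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The ``if'' statement was checked in Section \ref{sec:char}. Conversely, RA and Theorem \ref{th:best} give $\mathbf A^\XX=\E[\mathbf A^\XX|S]=\E[\XX|S]$. A rule on $\I$ that satisfies the axioms restricts to a rule on $\D$ that satisfies them.
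\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $S$ be distributed as $N_1+2N_2$ in Section \ref{sec:example}. We first find all components $X$ of $S$. Since $S$ takes values in $\{0,1,\dots\}$ and has an atom at $0$, the same is true of $X-c$ and $S-X+c$ for $c=\operatorname{ess\,inf}X$. Their probability generating functions satisfy $F(z)G(z)=\exp(z+z^2-2)$. Each coefficient of $G(0)F$ is at most the corresponding coefficient of this product, and likewise for $F(0)G$. Hence $F$ and $G$ are entire, have no zeros, and have order at most $2$. By Hadamard's factorization theorem,
$$
F(z)=\exp\big(\alpha(z-1)+\beta(z^2-1)\big)
$$
for some real $\alpha$ and $\beta$. Here $\alpha=F'(0)/F(0)\ge0$, and $\beta\ge0$ because $F$ is non-decreasing on $[0,\infty)$. The same holds for $G$, so $\alpha,\beta\in[0,1]$.

Let $g_k(s)=\E[N_k|N_1+2N_2=s]$. In every pool whose total is distributed as $N_1+2N_2$, charge an agent with parameters $(c,\alpha,\beta)$ the amount
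$$
c+\frac{\alpha+\beta}2\,g_1(S)+\frac{\alpha+3\beta}2\,g_2(S),
$$
as in \eqref{eq:layer}. Use CMRS in all other pools. The parameters of the agents add up to $(0,1,1)$, so the charges add up to $g_1(S)+2g_2(S)=S$. Axioms RA, OA and ET are immediate.

It remains to check UI, and we may take $c=0$. By Jensen's inequality, the charge is smaller in convex order than $\frac{\alpha+\beta}2N_1+\frac{\alpha+3\beta}2N_2$. This is compound Poisson with rate $2$ and a claim size $V'$ that equals $\frac{\alpha+\beta}2$ or $\frac{\alpha+3\beta}2$ with equal probabilities. The initial risk is compound Poisson with rate $2$ and a claim size $V$ that equals $0$, $1$, $2$ with probabilities $1-\frac{\alpha+\beta}2$, $\frac\alpha2$, $\frac\beta2$. The two claim sizes have the same mean. Averaging $V$ over the lower and upper halves of its distribution gives two equally likely values, the larger of which is
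$$
\min\{1,\alpha+\beta\}+\beta\ge\frac{\alpha+3\beta}2.
$$
Hence $V'\cx V$, and UI follows by compounding. Finally, in the pool $(N_1,2N_2,0,\dots,0)$, agent 1 pays $1/2$ on $\{S=1\}$, whereas CMRS charges her $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\mu_1$ be uniform on $\{0,3\}$, and let $\mu_2$ give the probabilities $p_0=p_4=1/3$ and $p_1=p_3=1/6$ to the points $0,4,1,3$. Neither is the distribution of a sum of two independent non-constant risks. This is clear for $\mu_1$. For $\mu_2$, the supports would have to be translates of $\{0,1\}$ and $\{0,3\}$, which would force $p_0p_4=p_1p_3$.

Take independent $X_1\sim\mu_1$ and $X_2\sim\mu_2$ with sum $S$. Put $h=\frac12(\id_{\{S=3\}}-\id_{\{S=4\}})$, $Y_1=\E[X_1|S]+h$ and $Y_2=\E[X_2|S]-h$. We claim that
\begin{equation}\label{eq:between}
\E[X_i|S]\cx Y_i\cx X_i,\qquad i=1,2.
\end{equation}
Outside $E=\{S\in\{3,4\}\}$, the three random variables coincide. Given $E$, the values $3$ and $4$ of $S$ are equally likely, and $(\E[X_1|S],\E[X_2|S])$ equals $(2,1)$ and $(1,3)$, respectively. For $i=1$, the three random variables are thus conditionally uniform on $\frac32\pm\frac12$, $\frac32\pm1$ and $\frac32\pm\frac32$. For $i=2$, the first two are conditionally uniform on $2\pm1$ and $2\pm\frac32$. The conditional distribution of $X_2$ is $\mu_2$, whose two halves have means $2\pm\frac53$. This proves \eqref{eq:between}.

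Call a pool \emph{exceptional} if it has exactly two non-constant risks, whose distributions are translates of $\mu_1$ and $\mu_2$. In such a pool, use the corresponding translates of $Y_1$ and $Y_2$, and let agents with constant risks keep them. Use CMRS in all other pools. Since $\mu_1$ and $\mu_2$ cannot be decomposed, the charge of agent $i$ is modified exactly when $X_i$ and $S-X_i$ are distributed as translates of $\mu_1$ and $\mu_2$, in either order. Hence RA, OA and ET hold. By \eqref{eq:between}, $\E[X_i|S]\cx A_i^\XX\cx X_i$ in every pool.

To check WP, suppose first that $A_i^{\XX+Z\mathbf e_i}$ is the CMRS charge. By \eqref{eq:cmrs},
$$
A_i^{\XX+Z\mathbf e_i}\cx\E[X_i|S^\XX]+Z\cx A_i^\XX+Z.
$$
Otherwise, $X_i+Z$ cannot be decomposed, so $X_i$ or $Z$ is constant. If $X_i$ is constant, then WP reduces to UI. If $Z$ is constant, then WP holds with equality, because the rule commutes with translations.
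\end{proof}

\section{Proofs in Section \ref{sec:large}}

\begin{proof}[Proof of Theorem \ref{th:large}]
Define $D_i$ by \eqref{eq:D}, and let $X_C=\sum_{i\in C}X_i$ and $D_C=\sum_{i\in C}D_i$. By ET and exchangeability, $D_i=D_C/m_C$ for $i\in C$. Since $\sum_CD_C=0$, we have
\begin{equation}\label{eq:plus}
\sum_{i=1}^n|D_i(s)|=\sum_C|D_C(s)|=2\sum_C(D_C(s))_+.
\end{equation}
By Lemma \ref{lem:B}, $B(X_C,S)=\sum_{i\in C}A_i^\XX$. Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:class}
(D_C(s))_+\le m_C\,\E\big[r_s(S,X_C/m_C-a)\big]\qquad\text{for all }a,s\in\R.
\end{equation}
In parts (i) and (ii), RA also gives, for each integer $k$,
\begin{equation}\label{eq:diff}
\E\Big[\big|A_i^\XX-\E[X_i|S]\big|\id_{\{S=kd\}}\Big]=\big|D_i((k-1)d)-D_i(kd)\big|.
\end{equation}

(i) Take $a=0$ and $s=kd$ with $0\le k\le m-1$, and note that $0\le X_C/m_C\le S/m$. If $S>kd$, then $S\ge(k+1)d$, and so
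$$
S-kd\ge\frac S{k+1}\ge\frac Sm\ge\frac{X_C}{m_C}.
$$
Both cases of \eqref{eq:r} thus give $r_{kd}(S,X_C/m_C)=0$. By \eqref{eq:plus} and \eqref{eq:class}, $D_i(kd)=0$ for all $i$. Moreover, $D_i(-d)=0$ by AF. The claim follows from \eqref{eq:diff}.

(ii) Let $V=(X_C-\E[X_C])/m_C$, and choose $a$ so that $X_C/m_C-a=V+d/2$. Since $S$ is a multiple of $d$, formula \eqref{eq:r} gives
$$
\sum_{k\in\mathbb Z}r_{kd}(S,V+d/2)=\sum_{j\ge0}\big(|V|-(j+\tfrac12)d\big)_+\le\frac{V^2}{2d}\,\id_{\{|V|>d/2\}}.
$$
The inequality holds because the convex function $x\mapsto(|V|-x)_+$, evaluated at the midpoint of $[jd,(j+1)d]$, is at most its average over that interval. We have $|V|\le b$, and the inequality of \citet{H63} gives $\p(|V|>d/2)\le2\exp(-m_Cd^2/(2b^2))$. By \eqref{eq:class},
$$
\sum_{k\in\mathbb Z}(D_C(kd))_+\le\frac{m_Cb^2}d\exp\Big(-\frac{m_Cd^2}{2b^2}\Big).
$$
By \eqref{eq:diff} and \eqref{eq:plus}, the left-hand side in (ii) is at most $2\sum_{i,k}|D_i(kd)|=4\sum_{C,k}(D_C(kd))_+$. This proves the bound.

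(iii) Take $a=\E[X_C]/m_C$, and integrate \eqref{eq:class} using \eqref{eq:r2}. We get
$$
\int_\R(D_C(s))_+\dd s\le\frac{m_C}2\,\var\Big(\frac{X_C}{m_C}\Big)=\frac{\sigma_C^2}2.
$$
The integrand in (iii) is $|D_i(s)|$, so the claim follows from \eqref{eq:plus}.
\end{proof}

\section{Proofs in Section \ref{sec:pareto}}

\begin{proof}[Proof of Theorem \ref{th:geo}]
Property UI implies AF and RF, and it gives non-negative charges to non-negative risks. Hence it suffices to treat $\X=L^1_+$. Suppose that a rule with the five properties exists. Let $q=1/200$, $\delta=q/(1-q)=1/199$, and $\p(S\ge s)=q^s$ for $s=0,1,\dots$, where $S$ is integer-valued.

Let $X$ be an integer-valued component of $S$ with distribution $\mu$. The distribution of $S-X$ is determined by $\mu$, as one sees by dividing generating functions. By Lemma \ref{lem:B}, LI and CM, we have $B(X,S)=f_\mu(S)$ for a non-negative and non-decreasing function $f_\mu$ on $\{0,1,\dots\}$ that depends only on $\mu$. The function $s\mapsto s-f_\mu(s)$ is the charge of the component $S-X$, so it is also non-decreasing. The increments of $f_\mu$ thus lie in $[0,1]$. Put
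$$
w(\mu)=f_\mu(5)-f_\mu(4)\in[0,1].
$$
By Lemma \ref{lem:B}, $w(\mu*\nu)=w(\mu)+w(\nu)$ for distributions $\mu$ and $\nu$ on $\{0,1,\dots\}$ whose convolution is the distribution of a component.

The generating function of $S$ is
$$
\frac{1-q}{1-qz}=\exp\Big(\sum_{k\ge1}\frac{q^k}k(z^k-1)\Big).
$$
For $K\subseteq\{1,2,\dots\}$, let $\mu_K$ be the compound Poisson distribution obtained by keeping only the terms with $k\in K$. It is the distribution of a component, and it has mean $\sum_{k\in K}q^k$. The set function $w(K):=w(\mu_K)$ is finitely additive.

\emph{Step 1: $w(K)\le\delta$ if $K\subseteq\{6,7,\dots\}$.} By AF and Markov's inequality, $q^5f_{\mu_K}(5)\le q^6/(1-q)$. Hence $w(K)\le f_{\mu_K}(5)\le\delta$.

\emph{Step 2: $w(K_d)\ge1/d-\delta$ for $d\in\{2,3,5\}$ and $K_d=\{d,2d,\dots\}$.} Let $G=d\lfloor S/d\rfloor$. For $j\ge0$ and $0\le l<d$, we have $\p(G=jd,\,S-G=l)=(1-q)q^{jd}q^l$. Thus $G$ and $S-G$ are independent. The generating function of $G$ is
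$$
\frac{1-q^d}{1-q^dz^d}=\exp\Big(d\sum_{k\in K_d}\frac{q^k}k(z^k-1)\Big).
$$
The distribution $\nu$ of $G$ is therefore the $d$-fold convolution of $\mu_{K_d}$, and $w(\nu)=d\,w(K_d)$.

Since $S-G\le d-1$, applying RF to the component $S-G$ gives $f_\nu(5)\ge6-d$. On the other hand, AF and Markov's inequality give
$$
q^{d-1}f_\nu(d-1)\le\E[G]=\frac{dq^d}{1-q^d},
$$
so $f_\nu(d-1)\le d\delta$. As the increments of $f_\nu$ are at most $1$, we obtain $f_\nu(4)\le d\delta+5-d$. Hence $w(\nu)\ge1-d\delta$, which proves Step 2.

\emph{Step 3.} The intersections of $K_2$, $K_3$ and $K_5$ with $\{1,\dots,5\}$ are the disjoint sets $\{2,4\}$, $\{3\}$ and $\{5\}$. By Steps 1 and 2,
$$
1\ge w(\{2,3,4,5\})=w(\{2,4\})+w(\{3\})+w(\{5\})\ge\frac12+\frac13+\frac15-6\delta=1+\frac1{30}-\frac6{199}>1,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Let $c_i(t)=\cov(X_i,\id_{\{S>t\}})$ and $c=\sum_ic_i$. By independence, $\p(S>t|X_i)$ is a non-decreasing function of $X_i$, so $c_i\ge0$. Moreover, $c(t)>0$ whenever $0<\p(S>t)<1$. Hence each $f_i$ is non-decreasing and $1$-Lipschitz, and $\sum_if_i(S)-S$ is constant. The charges therefore add up to $S$. The function $f_i$ depends only on the distribution of $(X_i,S)$, and it vanishes if $X_i=0$. This gives a rule with the six stated properties.

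With finite variances, Fubini's theorem yields
$$
\cov(A_i^\XX,S)=\int_\R\frac{c_i(t)}{c(t)}\,c(t)\dd t=\cov(X_i,S)=\var(X_i).
$$
Both $A_i^\XX$ and $S-A_i^\XX$ are non-decreasing functions of $S$, so their covariance is non-negative. Thus $\var(A_i^\XX)\le\cov(A_i^\XX,S)=\var(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entry}]
Let $\varepsilon=1/20$, and let $I_1,I_2,I_3,I_4$ be independent Bernoulli random variables with means $\varepsilon^3,\varepsilon^4,\varepsilon^5,\varepsilon^6$. Put
$$
(X_1,X_2,X_3,X_4)=(I_1,I_2,2I_3,2I_4).
$$
For $T\subseteq[4]$, consider the pool whose participants are the agents in $T$, with total $S_T=\sum_{i\in T}X_i$. Suppose that EM and CM hold. Then agent $i\in T$ pays $f_i^T(S_T)$, where $f_i^T$ is non-decreasing on the support of $S_T$. An agent who is alone pays $X_i$. Hence $f_i^{\{i\}}(0)=0$, and EM gives $0\le f_i^T\le\max X_i\le2$.

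Let $i\in T\subseteq T'$, and let $s$ and $s'$ lie in the supports of $S_T$ and $S_{T'}$. With $t=f_i^T(s)$, repeated use of EM gives
$$
\big(f_i^{T'}(s')-t\big)\,\p(S_{T'}\ge s')\le\E\big[(f_i^{T'}(S_{T'})-t)_+\big]\le\E\big[(f_i^T(S_T)-t)_+\big]\le2\,\p(S_T>s).
$$
Therefore,
\begin{equation}\label{eq:transfer}
f_i^{T'}(s')\le f_i^T(s)+\frac{2\,\p(S_T>s)}{\p(S_{T'}\ge s')}.
\end{equation}
We apply \eqref{eq:transfer} to each row of the following table.
$$
\begin{array}{cllcc}
i&(T,s)&(T',s')&\p(S_T>s)\text{ at most}&\p(S_{T'}\ge s')\text{ at least}\\\hline
2&(\{2\},0)&(\{1,2\},1)&\varepsilon^4&\varepsilon^3\\
2&(\{1,2\},1)&(\{1,2,4\},2)&\varepsilon^7&\varepsilon^6\\
2&(\{1,2,4\},2)&([4],3)&2\varepsilon^9&\varepsilon^8\\\hline
3&(\{3\},0)&(\{2,3\},1)&\varepsilon^5&\varepsilon^4\\
3&(\{2,3\},2)&([4],3)&\varepsilon^9&\varepsilon^8\\\hline
4&(\{4\},0)&(\{3,4\},2)&\varepsilon^6&\varepsilon^5\\
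4&(\{3,4\},2)&([4],3)&\varepsilon^{11}&\varepsilon^8
\end{array}
$$
For agent 3, we also use $f_3^{\{2,3\}}(2)\le f_3^{\{2,3\}}(1)+1$, which holds because $f_2^{\{2,3\}}$ is non-decreasing. Together with the bound $f_1^{[4]}\le\max X_1$, this gives
$$
f_1^{[4]}(3)\le1,\qquad f_2^{[4]}(3)\le8\varepsilon,\qquad f_3^{[4]}(3)\le1+4\varepsilon,\qquad f_4^{[4]}(3)\le4\varepsilon.
$$
When the total loss is $3$, the four agents thus pay at most $2+16\varepsilon<3$, a contradiction.
\end{proof}

\end{document}
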